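\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{M}}
\newcommand{\n}{\mathfrak{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\hB}{\widehat{\mathscr{B}}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\uM}{\underline{M}}
\newcommand{\RG}{R\Gamma}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\can}{\mathrm{can}}
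\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Lot}{\otimes^{\mathbb L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Breuil--Kisin cohomology via crystalline sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14F30. Secondary: 11F80}
\keywords{Breuil--Kisin modules, crystalline cohomology, prismatic cohomology}

\begin{abstract}
Cais and Liu proposed to recover the Breuil--Kisin module in degree $i$ of a smooth proper $p$-adic formal scheme as a limit, along Frobenius, of crystalline cohomology groups. They proved that this works when $p>2$, $i<p-1$, and crystalline cohomology is torsion-free in degrees $i$ and $i+1$. We show that a variant of their limit, formed on sheaves, computes Breuil--Kisin cohomology for all $p$ and $i$, with no hypothesis on torsion. We also show that their original limit is always correct up to isogeny, with an optimal bound on the denominators, and that it fails integrally in every degree $i\ge p-1$. For $i<p-1$ we recover Breuil--Kisin cohomology, including its torsion, from crystalline cohomology groups alone.
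\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $K$ be a finite totally ramified extension of $K_0:=W[1/p]$ of degree $e$, where $W=W(k)$ for a perfect field $k$ of characteristic $p$. Let $\X$ be a smooth proper formal $\sO_K$-scheme with generic fiber $X$. Kisin's theory \cite{Kisin} attaches to the Galois lattice $H^i_{\et}(X_{\overline K},\Z_p)/\tors$ a finite free $\varphi$-module over $\s:=W[\![u]\!]$. This paper concerns the problem of constructing that module from crystalline cohomology.

B\"ar \cite{Bar} gave a construction over the open unit disc, which determines the module up to isogeny. Cais and Liu proposed an integral formula, and proved it when $p>2$, $i<p-1$, and $H^j_{\cris}(\X_k/W)$ is torsion-free for $j=i,i+1$ \cite[Theorem 1.1]{CL}. Since then, Bhatt--Morrow--Scholze \cite{BMS2} and Bhatt--Scholze \cite{BS} have defined a perfect complex $\RG_\Delta(\X/\s)$, the Breuil--Kisin (or prismatic) cohomology of $\X$. We put
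\[
\m^i:=H^i_\Delta(\X/\s),\qquad M^i:=\varphi^*\m^i,\qquad M^i_{\fr}:=(M^i)^{\vee\vee}.
\]
Then $M^i_{\fr}$ is the Breuil--Kisin module of the Galois lattice, normalized as in \cite{CL}.

Crystalline cohomology is obtained from $\RG_\Delta(\X/\s)$ by a base change which is not flat, and less is known about the way back. For $i<p-1$, Li and Liu proved that crystalline cohomology modulo $p^s$ is a Breuil module exactly when prismatic cohomology modulo $p^s$ has no $u$-torsion in degrees $i$ and $i+1$; it is then the Breuil module attached to prismatic cohomology \cite[Theorem 7.22]{LL1}. Their condition holds if $ei<p-1$, but can fail already for $i=1$ \cite[\S6]{LL2}. We give a crystalline description of $M^i$ with no condition on $p$, $i$, $e$ or torsion.

We use the notation of \cite{CL}. Choose a uniformizer $\pi_0$ of $K$ with compatible $p^n$-th roots $\pi_n$, and put $K_n:=K(\pi_n)$. Let $E\in W[u]$ be the Eisenstein polynomial of $\pi_0$, scaled so that $E(0)=p$. The rings $\s_n:=W[\![u_n]\!]$ form a tower with $u_0=u$ and $u_n=u_{n+1}^p$, and Frobenius is an isomorphism $\varphi:\s_{n+1}\to\s_n$. Let $S_n$ be the $p$-completed PD-envelope of $\s_n\to\s_n/(E)=\sO_{K_n}$, write $S=S_0$, and set
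\[
z_0:=1,\qquad z_n:=E\,\varphi^{-1}(E)\cdots\varphi^{1-n}(E).
\]
In every limit along $\varphi$ below, $g\in\s$ acts on the $n$-th term through $\varphi^{-n}(g)\in\s_n$.

Let $\sO_n$ and $\J_n^{[j]}$ be the sheaves on the quasisyntomic site of $\X$ which compute the crystalline cohomology of $\X_{\sO_{K_n}}$ over $S_n$ with coefficients in the structure sheaf and in the $j$-th divided power of its PD-ideal. We perform all operations on sheaves sectionwise over the usual basis of large algebras (see \S\ref{Prelim}). Put
\[
\Fil^0(\sO_n[z_n^{-1}]):=\sum_{j\ge0}z_n^{-j}\J_n^{[j]}.
\]
Let $\Sigma\subset\s$ be the multiplicative set generated by the $\varphi^m(E)$ with $m\ge1$, and define
\[
\sB:=\Big\{\xi\in\varprojlim_{\varphi,n}\Fil^0(\sO_n[z_n^{-1}])\ :\ g\xi\in\varprojlim_{\varphi,n}\sO_n\ \text{for some}\ g\in\Sigma\Big\}.
\]
Here $\xi=\{\xi_n\}_{n\ge0}$, and the equation $\varphi(\xi_{n+1})=\xi_n$ is read in $\sO_n[(pz_n)^{-1}]$. Let $\hB$ be the $(p,u)$-adic completion of $\sB$. We give it the termwise Frobenius, and let $\Fil^j\hB$ be the preimage of $\J_0^{[j]}$ under $\xi\mapsto\xi_0$. Our main result is the following.

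\begin{theorem}\label{ThmA}
For every prime $p$ and every smooth proper formal $\sO_K$-scheme $\X$, there is a natural Frobenius-equivariant isomorphism
\[
\RG(\X,\hB)\simeq\varphi^*\RG_\Delta(\X/\s).
\]
For every $i\ge0$ one has $H^i(\X,\hB)\simeq M^i$ and $H^i(\X,\Fil^i\hB)\simeq\m^i$.
\end{theorem}

Cais and Liu take cohomology before forming the limit. Our other two theorems determine how far one can go in that order. Let $L$ be the image of $\sM:=H^i(\X,\sO_0)$ in $\sD:=\sM[1/p]$, with the filtration induced by Breuil's filtration on $\sD$. Inverting $z_n$ inverts $p$ when $n\ge1$, so their limit only sees $L$. With the filtration stopped at step $i$, as in \cite[\S3]{CL}, it is
\[
\uM^i(\X):=\Big\{\{\xi_n\}_{n\ge0}\ :\ \xi_0\in L,\ \ \xi_n\in z_n^{-i}(\Fil^iL\otimes_{\s}\s_n)\ \text{and}\ \varphi(\xi_n)=\xi_{n-1}\ \text{for}\ n\ge1\Big\}.
\]
Put $c(i):=v_p\big(\lfloor pi/(p-1)\rfloor!\big)$. This vanishes exactly when $i<p-1$.

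\begin{theorem}\label{ThmB}
Let $p$, $K$, $\X$ and $i$ be arbitrary.
\begin{enumerate}
\item The map $\xi\mapsto\xi_0$ embeds $\uM^i(\X)$ in $\sD=M^i\otimes_{\s}S[1/p]$, and
\[
M^i/\tors\ \subseteq\ \uM^i(\X)\ \subseteq\ p^{-c(i)}M^i_{\fr}.
\]
\item If $i<p-1$, then $M^i_{\fr}$ is the double dual of $\uM^i(\X)$. If moreover $H^i_{\cris}(\X_k/W)$ is torsion-free, then $\uM^i(\X)=M^i=M^i_{\fr}$.
\item If $i\ge p-1$ and $\X$ is the $i$-th power of an ordinary elliptic curve, then the exponent $c(i)$ in $(1)$ cannot be lowered, and $\uM^i(\X)$ is not free over $\s$.
\end{enumerate}
\end{theorem}

To see torsion, one must avoid inverting $z_n$. For $i<p-1$ there is a divided Frobenius $\varphi_i:=\varphi(E)^{-i}\varphi:\J_{n+1}^{[i]}\to\sO_n$. Writing $\can$ for the map induced by $\J_n^{[i]}\subseteq\sO_n$, and thinking of $x_n$ as $z_n^i\xi_n$, we define
\[
\uM^i_{\PD}(\X):=\Big\{\{x_n\}_{n\ge1}\ :\ x_n\in H^i(\X,\J_n^{[i]}),\ \ \varphi_i(x_{n+1})=\can(x_n)\Big\}.
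\]
Put $x_0:=\varphi_i(x_1)\in\sM$. Frobenius is given by $(\varphi x)_n:=\varphi^{1-n}(E)^ix_{n-1}$, where for $n=1$ we use the map $E^i:\sO_0\to\J_1^{[i]}$. The submodule $\Fil^i$ consists of those $x$ for which $x_0$ lies in the image of $\can$.

\begin{theorem}\label{ThmC}
If $i<p-1$, then for every $\X$ there is a natural isomorphism $M^i\simeq\uM^i_{\PD}(\X)$ of $\s$-modules, compatible with $\varphi$ and $\Fil^i$. The same holds with $\Z/p^s$-coefficients on both sides, for every $s\ge1$.
\end{theorem}

We comment on the hypotheses. By Theorem \ref{ThmB}, the assumption of \cite[Theorem 1.1]{CL} in degree $i+1$ can be deleted, and the one in degree $i$ can be deleted after passing to the double dual. The double dual is then needed (Example \ref{ExDual}). The bound $i<p-1$ cannot be relaxed for any $K$, and Proposition \ref{Boundary} gives an exact criterion in degree $p-1$. Nor can the formula be repaired at the level of cohomology groups: for each $i\ge p-1$ there is an abelian scheme for which $M^i\subset\sM$ is not stable under the automorphisms of the filtered $\varphi$-module $\sM$ (Proposition \ref{NoGo}). This is the reason for working with sheaves in Theorem \ref{ThmA}. Finally, although the constructions are crystalline, our proofs use prismatic cohomology. They do not give a new proof of its existence.

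There are three main ingredients. The first is a bound on the denominators of certain power series (Lemma \ref{Denom}), which yields Theorem \ref{ThmB}. The second is a comparison between derived Frobenius limits on the prismatic and crystalline sides (Proposition \ref{Contract}). It rests on Li and Liu's comparison of the Nygaard and Hodge filtrations \cite{LL1}. It extends the contraction principle of \cite[\S\S2--3]{CL}, and is analogous to the comparison of syntomic complexes in weights at most $p-2$ in \cite[\S6]{AMMN}. Combined with an estimate for $u$-torsion taken from \cite{LL2}, it gives Theorem \ref{ThmC}. The third is that the conditions defining $\sB$ cut out a $\delta$-ring with flat completion. This lets us apply the universal property of prisms and prove Theorem \ref{ThmA}.

\section{Ring-theoretic preliminaries}\label{Rings}

Unadorned tensor products are over $\s$. For an $\s$-module or complex $N$, put $N^{(n)}:=\s\otimes_{\varphi^n,\s}N$. As $\varphi$ is finite free, this twist is exact and commutes with limits. We denote a map and its twists by the same letter.

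The isomorphism $\varphi^n:\s_n\to\s$ identifies $N\otimes\s_n$ with $N^{(n)}$, and carries $E$ and $z_n$ to
\[
E_n:=\varphi^n(E)\qquad\text{and}\qquad w_n:=E_1E_2\cdots E_n .
\]
We make this identification from now on. It turns all transition maps into $\s$-linear maps. In particular $S_n=S\otimes\s_n$ becomes
\begin{equation}\label{Sn}
S^{(n)}=\Big\{\sum_{m\ge0}a_m\frac{u^m}{\lfloor m/(ep^n)\rfloor!}\ :\ a_m\in W,\ a_m\to0\Big\}\subset K_0[\![u]\!],
\end{equation}
filtered by the divided powers of $E_n$, and $\varphi:S_{n+1}\to S_n$ becomes the inclusion. From \eqref{Sn} we get
\begin{equation}\label{modp}
\s\cap pS^{(n)}=(p,u^{ep^{n+1}}).
\end{equation}
Recall from \cite[\S2]{CL} that $S^{(n)}/\Fil^iS^{(n)}$ is $p$-torsion free and that $\varphi(E)/p\in S^\times$. Hence $E_m/p$ is a unit of $S^{(n)}$ for $m>n$.

\begin{lemma}\label{Denom}
Let $f\in S[1/p]$ satisfy $w_n^if\in\Fil^iS^{(n)}$ for all $n\ge1$. Then $f\in p^{-c(i)}\s$.
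\end{lemma}

\begin{proof}
Let $H_n\subset K_0[\![u]\!]$ be the ring of series converging on the closed disc $v_p(u)\ge 1/(ep^n)$, and let $v_n$ be its Gauss valuation. By \eqref{Sn}, $S^{(n)}\subset H_n$ and $v_n\ge0$ on $S^{(n)}$. The ideal $E_n^iH_n$ is closed, so it contains $\Fil^iS^{(n)}$. Thus $w_{n-1}^if\in H_n$ for $n\ge1$.

We claim that $f\in H_n$ for all $n$. This is clear for $n=0$. Suppose that $f\in H_{n-1}$. All zeros of the polynomial $w_{n-1}^i$ lie in the disc of $H_{n-1}$, so $w_{n-1}^if$ vanishes at each of them to at least the same order. It is therefore divisible by $w_{n-1}^i$ in $H_n$, which proves the claim.

For $m\le n$ we have $v_n(E_m)=p^{m-n}$, so $v_n(f)\ge-i\,v_n(w_n)\ge-pi/(p-1)$. Letting $n\to\infty$, we see that the coefficients of $f$ are bounded. If $f\ne0$, we may thus write $f=p^{-b}g$ with $b\in\Z$ and $g\in\s\smallsetminus p\s$. Let $a$ be the $u$-adic valuation of $g\bmod p$. The coefficient of $w_n^ig$ in degree
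\[
m_n:=a+ie(p+p^2+\cdots+p^n)
\]
is a unit, so \eqref{Sn} gives $b\le v_p(\lfloor m_n/(ep^n)\rfloor!)$. As $m_n/(ep^n)\to pi/(p-1)$, we have $\lfloor m_n/(ep^n)\rfloor\le\lfloor pi/(p-1)\rfloor$ for large $n$. Hence $b\le c(i)$.
\end{proof}

To see that this is optimal, embed $\s_n\subset A_{\inf}$ and $S_n\subset A_{\cris}$ as in \cite[\S4]{CL}. By \cite[Lemma 5.8(4)]{CL}, applied to $K_n$, we have
\begin{equation}\label{sat}
S_n[1/p]\cap A_{\cris}=S_n.
\end{equation}
Let $\mu=[\varepsilon]-1$, where $\varepsilon$ is a compatible system of primitive $p$-power roots of unity. Comparing valuations modulo $p$ gives $\mu^{p-1}\in(p,E^p)A_{\inf}\subset pA_{\cris}$, and $\mu^{p-1}/p$ lies in the PD-ideal of $A_{\cris}$. Put $q=\lfloor i/(p-1)\rfloor$. Then $pq\le\lfloor pi/(p-1)\rfloor<pq+p$, so $c(i)=v_p(p^qq!)$. It follows that
\begin{equation}\label{mu}
\mu^i\in p^{c(i)}A_{\cris}.
\end{equation}

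\begin{lemma}\label{Sharp}
For $a$ sufficiently large, $f:=p^{-c(i)}u^a$ lies in $S$ and satisfies $w_n^if\in\Fil^iS^{(n)}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Choose $a$ with $u^a\in(p^{c(i)},\mu^i)A_{\inf}$. The elements $E$ and $\mu/\varphi^{-1}(\mu)$ generate the same ideal of $A_{\inf}$, so $z_n\varphi^{-n}(\mu)$ is a unit multiple of $\mu$. Applying $\varphi^{-n}$ and multiplying by $z_n^i$, we find $z_n^iu_n^a\in(p^{c(i)},\mu^i)A_{\inf}$ for all $n\ge0$. By \eqref{mu} and \eqref{sat}, $z_n^iu_n^a\in p^{c(i)}S_n$; that is, $w_n^if\in S^{(n)}$. For $n\ge1$ this element lies in $E_n^iS^{(n)}[1/p]$, hence in $\Fil^iS^{(n)}$.
\end{proof}

The next two lemmas deal with torsion.

\begin{lemma}\label{TorLem}
Let $N$ be a finitely generated $\s$-module with $N[1/p]$ free over $\s[1/p]$, and let $B$ be a $p$-torsion free $\s$-module.
\begin{enumerate}
\item $\Tor_j(N,B)=0$ for $j\ge2$, and also for $j=1$ if $N$ has no $u$-torsion. Hence $\Tor_1(N,B)=\Tor_1(N[u^\infty],B)$, and $N[u^\infty]\otimes B\to N\otimes B$ is injective.
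\item Suppose that $N$ has no $u$-torsion and that $i<p-1$. If $x\in N$ and $w_n^ix$ maps to zero in $N\otimes S^{(n)}$ for all $n\ge0$, then $x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Tor_j(\s/p,B)=0$ for $j\ge1$, and so $\Tor_j(k,B)=\Tor_j^{k[\![u]\!]}(k,B/p)=0$ for $j\ge2$. This gives (1) for modules of finite length. Now let $N$ have no $u$-torsion. Its torsion submodule is $N[p^\infty]$. Each $G_a:=N[p^{a+1}]/N[p^a]$ embeds in $N[p]$, so it is free over $k[\![u]\!]$. Moreover $N/N[p^\infty]$ embeds in the free module $N^{\vee\vee}$ with cokernel of finite length. Assertion (1) follows from the long exact sequences.

For (2), the case $n=0$ shows that $x$ dies in $N^{\vee\vee}\otimes S$, so $x\in N[p^\infty]$. If $x\ne0$, then $x\in N[p^{a+1}]$ has nonzero image $\bar x\in G_a$ for some $a$. The module $N/N[p^{a+1}]\simeq p^{a+1}N$ has no $u$-torsion, so $G_a\otimes S^{(n)}$ injects into $(N/N[p^a])\otimes S^{(n)}$ by (1). By \eqref{modp} we get $w_n^i\bar x\in u^{ep^{n+1}}G_a$ for all $n$. But $ep^{n+1}-ie(p+\cdots+p^n)\to\infty$ since $i<p-1$. Thus $\bar x=0$, a contradiction.
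\end{proof}

\begin{lemma}\label{FinLen}
Let $\n$ be an $\s$-module of finite length, with linear maps $F:\n^{(1)}\to\n$ and $V:\n\to\n^{(1)}$ such that $VF=E^i$ for some $i<p-1$. Then $\n^{(1)}\to\n^{(1)}\otimes S$ is injective.
\end{lemma}

\begin{proof}
We may assume that $\n\ne0$. We first bound $I:=\Ann(\n)$ by the argument of \cite{LL2}. Write $I+(p)=(p,u^\alpha)$ with $\alpha\ge1$. By flatness $\Ann(\n^{(1)})=\varphi(I)\s$, and this ideal contains $E^iI$ since $VF=E^i$. Reducing modulo $p$ gives $p\alpha\le ei+\alpha$. Therefore
\[
p\alpha\le \frac{ep(p-2)}{p-1}<e(p-1).
\]
Choose $g\in I$ with $g\equiv u^\alpha\bmod p$, and put $B:=\s/(\varphi(g))$. This ring is finite free over $W$, and $E^{p-1}\in pB$ by the inequality above. As $v_p(j!)\le\lfloor j/(p-1)\rfloor$, we have $E^j/j!\in B$ for all $j$. So $\s\to B$ extends to $S$, and the $\s$-module structure of the $B$-module $\n^{(1)}$ extends to $S$ as well. The resulting map $\n^{(1)}\otimes S\to\n^{(1)}$ is a left inverse of the map in question.
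\end{proof}

\section{Prismatic and crystalline cohomology}\label{Prelim}

We first state the known results that we use. Consider $p$-complete $\sO_K$-algebras $R$ with a quasisyntomic map $\Spf R\to\X$. Such an $R$ is \emph{large} if it is topologically generated over $\sO_K$ by elements having compatible systems of $p$-power roots. Large algebras form a basis of the quasisyntomic site. For large $R$, write
\[
\Delta:=\Delta_{R/\s},\qquad D:=\Delta^{(1)},\qquad A:=\sO_0(R),\qquad \Fil^rA:=\J_0^{[r]}(R),
\]
where $\Delta_{R/\s}$ is derived prismatic cohomology. Thus $A$ is the $p$-adic derived de Rham complex of $R$ over $\s$ with its Hodge filtration, and $\J_n^{[r]}(R)=(\Fil^rA)^{(n)}$. Let $F:D\to\Delta$ be the linearized Frobenius and $N^r:=F^{-1}(E^r\Delta)$ the Nygaard filtration.

\begin{itemize}
\item[(P1)] The ring $\Delta$ is a $(p,u)$-complete and $(p,u)$-completely flat $\delta$-$\s$-algebra, and it is the initial object of the category of prisms $(R/\s)_\Delta$. The structure map $R\to\Delta/E$ is injective, and its image is the image of $F(D)$. See \cite[\S15.1, Theorem 15.2]{BS}.
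\item[(P2)] The ring $A$ is the $p$-adic completion of $D\otimes S$, compatibly with Frobenius. The map $D\to A$ induces an injection $D/N^r\to A/\Fil^rA$ for all $r$, which is bijective for $r\le p$. See \cite[\S\S3--4]{LL1}. As usual, $\varphi(\Fil^rA)\subseteq p^rA$ for $r\le p-1$.
\item[(P3)] As functors of $R$, these modules are sheaves without higher cohomology on large algebras. So $\RG(\X,-)$ is their derived limit over all large $R$. The complex $C:=\RG(\X,\Delta)=\RG_\Delta(\X/\s)$ is perfect, each $\m^j[1/p]$ is free over $\s[1/p]$, and
\[
C^{(1)}\Lot S\simeq\RG(\X,\sO_0),\qquad C^{(1)}\Lot\s/u\simeq\RG_{\cris}(\X_k/W),
\]
compatibly with Frobenius. See \cite[Theorems 1.8 and 5.2]{BS}, \cite[Proposition 4.3]{BMS1} and \cite[\S3]{LL1}.
\item[(P4)] The map $E^{-r}F:N^r\to\Delta$ induces an isomorphism on $H^j(\X,-)$ for $j\le r$, and likewise modulo $p^s$. Indeed, on the \'etale site its cone is a finite successive extension of complexes $\Omega^m_{\X/\sO_K}[-m]$ with $m>r$, by \cite[Theorem 15.3]{BS} and the Hodge--Tate comparison. See also \cite[\S7]{LL1}.
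\end{itemize}

As $\s$ is a noetherian local ring, (P1) implies that $D$ is the completion of a free $\s$-module, and is flat over $\s$. By (P2), $A$ is then the $p$-adic completion of a free $S$-module. In particular $D\subset A$, and $A$ is torsion-free over $\s$. The \'etale comparison and Kisin's full faithfulness theorem \cite[Proposition 2.1.12]{Kisin} give the identification of $M^i_{\fr}$ stated in \S\ref{Intro}.

By (P4) we may define
\[
V:\m^i\simeq H^i(\X,N^i)\xrightarrow{\ \can\ }M^i,\qquad \Fil^iM^i:=V(\m^i).
\]
Then $FV=E^i$. Since multiplication by $E^i$ maps $D$ into $N^i$, also $VF=E^i$. Composing twists, we obtain maps
\begin{equation}\label{FV}
F^n:(M^i)^{(n)}\to M^i,\qquad V^n:M^i\to(M^i)^{(n)},\qquad F^nV^n=w_n^i,\quad V^nF^n=w_n^i.
\end{equation}
By Lemma \ref{TorLem}(1), the Tor spectral sequence reduces to exact sequences
\begin{equation}\label{UCT}
0\to M^i\otimes S^{(n)}\to H^i(C^{(1)}\Lot S^{(n)})\to\Tor_1(M^{i+1}[u^\infty],S^{(n)})\to0.
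\end{equation}
For $n=0$ the middle term is $\sM$. Hence $\sD=M^i_{\fr}\otimes S[1/p]$. In these terms Breuil's filtration is given by
\begin{equation}\label{FilD}
\Fil^i\sD=\{x\in\sD\ :\ (F\otimes1)(x)\in\m^i\otimes\Fil^iS[1/p]\};
\end{equation}
see \cite[Remark 3.4, Theorem 4.3(2), Lemma 5.6]{CL}, where there is no restriction on $i$ after inverting $p$.

We now compare Frobenius limits on the two sides. For $r\le p-1$, let $\Phi_r:(\Fil^rA)^{(1)}\to A$ be the linearization of $\varphi(E)^{-r}\varphi$. Its restriction to $(N^r)^{(1)}$ is the twist of $E^{-r}F$, and takes values in $D$. Consider the two-term complexes, in degrees $0$ and $1$,
\[
K^r_\Delta:=\Big[\prod_{n\ge1}(N^r)^{(n)}\to\prod_{n\ge1}D^{(n)}\Big],\qquad
K^r_{\cris}:=\Big[\prod_{n\ge1}(\Fil^rA)^{(n)}\to\prod_{n\ge1}A^{(n)}\Big],
\]
with differential $\{x_n\}\mapsto\{\Phi_r(x_{n+1})-x_n\}$.

\begin{proposition}\label{Contract}
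For $0\le r\le p-2$ and every large $R$, the inclusion $K^r_\Delta\to K^r_{\cris}$ is a quasi-isomorphism. In particular, for every $p$ we have $\varprojlim_nD^{(n)}=\varprojlim_nA^{(n)}$.
\end{proposition}

\begin{proof}
Put $Q:=A/D$. For $t\in\{r,r+1\}$, the map $\Fil^tA/N^t\to Q$ is bijective by (P2), so $\Phi_t$ induces an $\s$-linear map $\Psi_t:Q^{(1)}\to Q$. On $(\Fil^{r+1}A)^{(1)}$ we have $\Phi_r=E_1\Phi_{r+1}$. Hence
\[
\Psi_r=E_1\Psi_{r+1}.
\]
The quotient $K^r_{\cris}/K^r_\Delta$ is the standard complex computing $Y:=R\varprojlim_n(Q^{(n)},\Psi_r)$. Both $D$ and $A$ are $(p,u)$-complete, the latter because $u^{ep}\in pS$. So $Q$ and $Y$ are derived $(p,u)$-complete. As $k$ is a perfect complex of $\s$-modules,
\[
Y\Lot k=R\varprojlim_n\,(Q^{(n)}\Lot k).
\]
The transition map $Q^{(n+1)}\to Q^{(n)}$ is $E_{n+1}$ times a linear map, and $E_{n+1}\in(p,u)$. It therefore induces zero on the cohomology of these complexes. Thus $Y\Lot k=0$, and $Y=0$ by derived Nakayama. The last assertion is the case $r=0$.
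\end{proof}

\section{The limit of Cais and Liu}

In this section and the next we write $M=M^i$. Setting $x_n=w_n^i\xi_n$, an element of $\uM^i(\X)$ is a sequence with
\begin{equation}\label{seq}
x_0\in L,\qquad x_n\in(\Fil^iL)^{(n)},\qquad F(x_n)=E_n^ix_{n-1}\qquad(n\ge1).
\end{equation}
Here $x_n$ lies in $\sD^{(n)}=M^{(n)}\otimes S^{(n)}[1/p]$, and $F$ acts on the first factor.

\begin{proof}[Proof of Theorem $\ref{ThmB}$]
(1) A sequence \eqref{seq} satisfies $F^n(x_n)=w_n^ix_0$. By \eqref{FV}, $F^n$ is injective on the free module $\sD^{(n)}$, so $x_0$ determines the sequence. For $x\in M$, the images of the elements $V^n(x)$ satisfy \eqref{seq}, by \eqref{FilD} and the relation $FV=E^i$. This gives the first inclusion.

For the second, choose $a$ such that $u^a$ kills $M^{i+1}[u^\infty]$. Each $x_n$ lifts to
\[
\sM^{(n)}=H^i(C^{(n+1)}\Lot S^{(n)}),
\]
and $F^n$ is induced by a map of complexes $C^{(n+1)}\to C^{(1)}$. Hence $w_n^ix_0=F^n(x_n)$ comes from $H^i(C^{(1)}\Lot S^{(n)})$. By \eqref{UCT},
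\[
u^aw_n^ix_0\in M_{\fr}\otimes S^{(n)},
\]
with $a$ independent of $n$. By \eqref{FilD}, for $n\ge1$ this element also lies in $M_{\fr}\otimes\Fil^iS^{(n)}[1/p]$, and hence in $M_{\fr}\otimes\Fil^iS^{(n)}$. So Lemma \ref{Denom} applies to the coordinates of $u^ax_0$ in a basis of $M_{\fr}$. Since the coordinates of $x_0$ lie in $K_0[\![u]\!]$, we conclude that $x_0\in p^{-c(i)}M_{\fr}$.

(2) Here $c(i)=0$, and $M/\tors$ has finite colength in $M_{\fr}$. This gives the first statement. By (P3), $M/uM$ embeds in $H^i_{\cris}(\X_k/W)$. If the latter is torsion-free, then $M/uM$ is free over $W$, of the same rank as the free module $M[1/p]$. By Nakayama's lemma $M$ is then free, and the inclusions in (1) are equalities. On both sides, Frobenius and filtration are those induced from $\sD$.

(3) Now all crystalline cohomology is torsion-free, so all $M^j$ are free and $L=M\otimes S$. The lattice $H^i_{\et}(X_{\overline K},\Z_p)$ contains a saturated unramified sublattice of rank one, namely the product of the unramified lines in the $H^1$ of the factors. Its Breuil--Kisin module is a submodule $M'=\s y$ of $M$, with $y\notin pM$, such that each $F^n:M'^{(n)}\to M'$ is bijective. Let $y_n\in M'^{(n)}$ be the preimage of $y$, and take $f=p^{-c(i)}u^a$ as in Lemma \ref{Sharp}. Then $x_n:=w_n^if\,y_n$ satisfies \eqref{seq}, while $x_0=fy\notin p^{1-c(i)}M$.

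As $c(i)\ge1$, we have $M\subsetneq\uM^i(\X)\subset M[1/p]\cap(M\otimes S)$. If $\uM^i(\X)$ were free, the matrix of the first inclusion would have determinant $p^b$ times a unit, with $b>0$, and its inverse would have entries in $S$. This is impossible, since $p\notin S^\times$.
\end{proof}

In the first degree outside the range of \cite{CL}, the failure is governed by the slopes of Frobenius. For a related extension of Breuil's theory to weight $p-1$, see \cite{Gao}.

\begin{proposition}\label{Boundary}
Let $i=p-1$, and assume that $H^j_{\cris}(\X_k/W)$ is torsion-free for $j=i,i+1$. Then $\uM^i(\X)=M$ if and only if $0$ is not a slope of $H^i_{\cris}(\X_k/W)[1/p]$.
\end{proposition}

\begin{proof}
Here $M$ is free, $L=M\otimes S$, and $c(i)=1$. Put $\overline M=M/pM$, and let $y\in M$ have image $\bar y$. The only possible sequence with $x_0=y/p$ is $x_n=V^n(y)/p$. So by \eqref{modp}, $y/p\in\uM^i(\X)$ if and only if $V^n(\bar y)\in u^{ep^{n+1}}\overline M^{(n)}$ for all $n\ge0$. Modulo $p$, the map $F^n$ is injective and $w_n^{p-1}$ is a unit times $u^{ep^{n+1}-ep}$. The condition therefore says that
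\[
\bar y\in u^{ep}I,\qquad\text{where}\quad I:=\bigcap_nF^n(\overline M^{(n)})=\bigcap_nk[\![u]\!]\cdot\varphi^n(\overline M).
\]
If all slopes are positive, then $\varphi$ is nilpotent on $\overline M/u=H^i_{\cris}(\X_k/W)/p$. Then for some $m$ we have $\varphi^{m+n}(\overline M)\subset u^{p^n}\overline M$ for all $n$, so $I=0$. Otherwise there are nonzero $v_n\in\overline M/u$ with $\varphi(v_{n+1})=v_n$. For any lifts $\tilde v_n\in\overline M$, the elements $\varphi^n(\tilde v_n)$ converge to a nonzero element of $I$.
\end{proof}

Next we show that for $i\ge p-1$ no functorial procedure can cut $M$ out of the filtered $\varphi$-module $\sM$.

\begin{proposition}\label{NoGo}
Suppose that $k$ is algebraically closed, that $K$ contains a primitive $p$-th root of unity $\zeta_p$, and that $i\ge p-1$. There is an abelian scheme $\X$ over $\sO_K$, and an $S$-linear automorphism of $\sM$ respecting Frobenius, filtration and monodromy, which does not preserve $M\subset\sM$.
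\end{proposition}

\begin{proof}
Let $\cE$ be an ordinary elliptic curve over $\sO_K$ with Serre--Tate parameter $\zeta_p$. Then $T:=H^1_{\et}(\cE_{\overline K},\Z_p)$ is an extension of $\Z_p(-1)$ by $\Z_pt_0\simeq\Z_p$ whose class has order $p$. So there is a Galois-equivariant projector $\pr:T[1/p]\to\Q_pt_0$, and a basis $t_0,t_1$ of $T$ with $\pr(t_1)=t_0/p$. The Breuil--Kisin--Fargues module $M^1(\cE)\otimes A_{\inf}$ lies in $T\otimes A_{\inf}$ and contains $t_0$. Its determinant is the module attached to $\Z_p(-1)$, namely $\mu A_{\inf}\cdot t_0\wedge t_1$ (see \cite[\S4.3]{BMS1}). It therefore has basis $t_0,\mu t_1$.

Take $\X=\cE^{2i}$. The first $i$ factors and the last $i$ factors give two K\"unneth summands $T'$ and $T''$ of $H^i_{\et}(X_{\overline K},\Z_p)$, each isomorphic to $T^{\otimes i}$. Let $h$ be the endomorphism of $H^i_{\et}(X_{\overline K},\Q_p)$ given by
\[
p^{i-1}\pr^{\otimes i}:T'[1/p]\to T''[1/p]
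\]
and by zero on the other summands. Then $h^2=0$. As $h$ is Galois-equivariant, it acts on $M[1/p]$, and on $\sD$ with all its structures.

In $T'\otimes A_{\inf}$, a tensor with $j$ factors $\mu t_1$ and $i-j$ factors $t_0$ is sent by $h$ to $p^{i-1-j}\mu^j\,t_0^{\otimes i}$. The coefficient lies in $A_{\inf}$ for $j<i$. For $j=i$ it is $\mu^i/p$, which lies in $A_{\cris}$ by \eqref{mu}, but not in $A_{\inf}$. Thus $h$ preserves $M\otimes A_{\cris}$ but not $M$. By \eqref{sat} it preserves $\sM=M\otimes S$, and $1+h$ is the required automorphism.
\end{proof}

\begin{example}\label{ExDual}
The double dual in Theorem \ref{ThmB}(2) cannot be omitted. We use a quotient of the kind introduced in \cite[\S2.1]{BMS1} and studied in \cite[\S6]{LL2}. Let $p\ge7$, let $k$ be algebraically closed, and assume that $\zeta_p\in K$. The Godeaux--Serre construction gives a smooth complete intersection surface $P$ over $\sO_K$ with a free action of $G=\Z/p$. Let $G$ act on an ordinary elliptic curve $\cE$ by translation by $\zeta_p\in\mu_p\subset\cE$. Let
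\[
q:P\times\cE\to\X:=(P\times\cE)/G
\]
be the quotient map. We compute $q^*$ on $H^5/\tors$, which has rank $2$ on both sides.

The special fiber is $\X_k=(P_k/G)\times\cE_k$, and $H^3_{\cris}(P_k/G)$ is torsion. Pullback along $P_k\to P_k/G$ is multiplication by $p$ on $H^4$. So the crystalline determinant of $q^*$ has valuation $2$.

The geometric generic fiber of $\X$ is a fibration over that of $\cE/\mu_p$, with simply connected fibers. By Poincar\'e duality, $q_*$ on $H^5_{\et}$ is thus the index $p$ inclusion $T_p\cE\subset T_p(\cE/\mu_p)$, up to a twist. As $q_*q^*=p$, the \'etale determinant of $q^*$ has valuation $1$. Hence the determinant of $q^*$ on $M^5_{\fr}$ is $p$ times a unit.

By (P3), $M^6$ is cyclic of rank one, hence free. So $M^5/u=H^5_{\cris}(\X_k/W)$ and $\sM=M^5\otimes S$. If $M^5/\tors$ were equal to $M^5_{\fr}$, its reduction modulo $u$ would be $H^5_{\cris}(\X_k/W)/\tors$, and the two valuations would agree. So the cokernel $Z$ of $M^5\to M^5_{\fr}$ is nonzero. Then $Z\otimes S\ne0$, since it surjects onto $Z\otimes k$. Thus $L$ does not contain $M^5_{\fr}$, and $\uM^5(\X)$ is a proper submodule of finite colength in $M^5_{\fr}$. In particular it is not free, although $5<p-1$.
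\end{example}

\section{Crystalline cohomology with torsion}

\begin{proof}[Proof of Theorem $\ref{ThmC}$]
Apply $\RG(\X,-)$ to the complexes of Proposition \ref{Contract}, with $r=i$. Being a derived limit, it commutes with products and twists. The long exact sequences give a commutative square
\[
\begin{array}{ccc}
H^i(\X,K^i_\Delta)&\longrightarrow&Z\\[2pt]
\downarrow&&\downarrow\\[2pt]
H^i(\X,K^i_{\cris})&\longrightarrow&\uM^i_{\PD}(\X)
\end{array}
\]
with surjective rows. Here $Z$ is the module of sequences $x_n\in H^i(\X,N^i)^{(n)}$, $n\ge1$, such that $\Phi_i(x_{n+1})=\can(x_n)$. The left vertical map is bijective, so the right one is surjective.

By (P4), each map $\Phi_i:H^i(\X,N^i)^{(n+1)}\to M^{(n)}$ is bijective. Hence $\{x_n\}\mapsto x:=\Phi_i(x_1)$ is an isomorphism $Z\simeq M$, and $\can(x_n)=V^n(x)$. We obtain a natural surjection
\[
\iota:M\to\uM^i_{\PD}(\X).
\]

Suppose that $\iota(x)=0$. Then $V^n(x)$ maps to zero in $\sM^{(n)}$ for all $n\ge0$. By \eqref{UCT}, $M\otimes S$ injects into $\sM$. Twisting, we see that $V^n(x)$ maps to zero in $M^{(n)}\otimes S^{(n)}$. Applying $F^n$, we find that $w_n^ix$ maps to zero in $M\otimes S^{(n)}$. Lemma \ref{TorLem}(2), applied to $M/M[u^\infty]$, gives $x\in M[u^\infty]$.

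The case $n=0$ and Lemma \ref{TorLem}(1) now show that $x$ maps to zero in $M[u^\infty]\otimes S$. We have $M[u^\infty]=\n^{(1)}$ for the finite length module $\n=\m^i[u^\infty]$, and $F$ and $V$ preserve $u$-power torsion. So $x=0$ by Lemma \ref{FinLen}, and $\iota$ is bijective.

The formula defining Frobenius on $\uM^i_{\PD}(\X)$ also defines an endomorphism of $Z$. Under $Z\simeq M$ it sends $x$ to $\varphi_i(E^ix)=\varphi(x)$, so $\iota$ commutes with Frobenius. Next, $\Fil^iM$ is the kernel of $M\to H^i(\X,D/N^i)$. By (P2) the target equals $H^i(\X,\sO_0/\J_0^{[i]})$. Thus $x\in\Fil^iM$ if and only if its image in $\sM$ comes from $H^i(\X,\J_0^{[i]})$, as required.

Finally, the sheaves $N^i$, $D$, $\J_0^{[i]}$ and $\sO_0$ are $p$-torsion free, and Proposition \ref{Contract} is preserved by derived reduction modulo $p^s$. Property (P4) and the sequence \eqref{UCT} hold modulo $p^s$ as well. So the same proof applies with $\Z/p^s$-coefficients.
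\end{proof}

\section{The construction in all degrees}

Fix a large algebra $R$, and write $\sB$ for $\sB(R)$. By Proposition \ref{Contract},
\[
\sA:=\varprojlim_{\varphi,n}\sO_n(R)=\varprojlim_nA^{(n)}=\varprojlim_nD^{(n)}.
\]
The transition map $D^{(n)}\to D^{(n-1)}=\Delta^{(n)}$ is the twist of $F$, which is also the linearization of the Frobenius of $D^{(n-1)}$. So $\sA$ is a derived $p$-complete $\delta$-$\s$-algebra, torsion-free over $\s$. The linearization $\sA^{(1)}\to\sA$ of its Frobenius is the shift of the tower, hence an isomorphism. In particular,
\begin{equation}\label{perf}
\sA\ \text{is spanned over $\s$ by}\ \varphi^n(\sA),\ \text{for every}\ n\ge0.
\end{equation}

The $E_m$ are pairwise non-associate primes of $\s$, none of them associate to $p$. Let $\Sigma_m\subset\Sigma$ consist of the elements prime to $E_m$. If $P$ is a flat $\s$-module, we call $y\in P[\Sigma^{-1}]$ \emph{regular along $E_m$} if $y\in P[\Sigma_m^{-1}]$. The map
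\begin{equation}\label{reg}
P[\Sigma^{-1}]/P\longrightarrow\bigoplus_{m\ge1}P[\Sigma^{-1}]/P[\Sigma_m^{-1}]
\end{equation}
is injective, and its target is $p$-torsion free. For $P=\s$ this follows from unique factorization, and the general case follows by flatness.

\begin{lemma}\label{Poles}
We have
\[
\sB=\{\xi\in\sA[\Sigma^{-1}]\ :\ \xi_{n-1}\in D^{(n-1)}[\Sigma^{-1}]\ \text{is regular along $E_n$ for all}\ n\ge1\},
\]
and $\xi_0\in D$ for all $\xi\in\sB$.
\end{lemma}

\begin{proof}
For $n\ge1$, the module $\Fil^0(\sO_n[z_n^{-1}])(R)$ is the increasing union
\[
U_n:=\bigcup_{j\ge0}w_n^{-j}(\Fil^jA)^{(n)},
\]
which is a subring of $A^{(n)}[1/w_n]$. It contains $E_n/w_n=1/w_{n-1}$. It also contains $w_{n-1}^p\cdot w_n^{-p}E_n^p/p!=1/p!$, and hence $1/E_m$ for all $m>n$. So $\Sigma_n$ is invertible in $U_n$, and $\Sigma$ is invertible in $A^{(n)}[1/w_n]$, as it is in $A[1/p]$. Therefore $\sB$ consists of those $\xi\in\sA[\Sigma^{-1}]$ with $\xi_0\in A$ and $\xi_n\in U_n$ for $n\ge1$.

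Fix $\xi\in\sA[\Sigma^{-1}]$ and $n\ge1$, and write $\xi=a/(gE_n^m)$ with $a\in\sA$ and $g\in\Sigma_n$. Suppose that $\xi_{n-1}$ is regular along $E_n$. After multiplying $a$ and $g$ by an element of $\Sigma_n$, we may assume that $F(a_n)=a_{n-1}$ lies in $E_n^m\Delta^{(n)}$. Then $a_n\in(N^m)^{(n)}\subset(\Fil^mA)^{(n)}$, and so $\xi_n\in U_n$.

Conversely, suppose that $w_n^j\xi_n\in(\Fil^jA)^{(n)}$. By (P2),
\[
w_n^ja_n\in D^{(n)}\cap(\Fil^{j+m}A)^{(n)}=(N^{j+m})^{(n)}.
\]
Applying $F$ gives $w_n^ja_{n-1}\in E_n^{j+m}D^{(n-1)}$, that is, $gw_{n-1}^j\xi_{n-1}\in D^{(n-1)}$. So $\xi_{n-1}$ is regular along $E_n$.

Finally, suppose that these equivalent conditions hold for all $n\ge1$. As $\xi_0$ is the image of $\xi_{n-1}$ under an $\s$-linear map $D^{(n-1)}\to D$, it is regular along every $E_n$. By \eqref{reg} it lies in $D\subset A$.
\end{proof}

\begin{lemma}\label{Delta}
The ring $\sB$ is a $\delta$-subring of $\sA[\Sigma^{-1}]$, and $\hB$ is a $(p,u)$-complete flat $\delta$-$\s$-algebra.
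\end{lemma}

\begin{proof}
Since $\varphi(\Sigma)\subset\Sigma$, the ring $\sA[\Sigma^{-1}]$ is a $\delta$-ring \cite[Lemma 2.15]{BS}. By Lemma \ref{Poles}, $\sB$ is a subring containing $\sA$. By \eqref{reg}, the quotient $\sA[\Sigma^{-1}]/\sB$ is $p$-torsion free.

Let $\xi\in\sB$. The element $(\varphi\xi)_0=\varphi(\xi_0)$ lies in $D$, so it is regular along $E_1$. For $n\ge2$ we have $(\varphi\xi)_{n-1}=1\otimes\xi_{n-2}$ in the localization of $D^{(n-1)}=\s\otimes_{\varphi,\s}D^{(n-2)}$. As $\xi_{n-2}$ is regular along $E_{n-1}$, this is regular along $\varphi(E_{n-1})=E_n$. Thus $\varphi(\xi)\in\sB$. Then $p\,\delta(\xi)=\varphi(\xi)-\xi^p\in\sB$, and so $\delta(\xi)\in\sB$.

The ring $\sB$ is $p$-torsion free, and $\sB/p$ injects into $\sA[\Sigma^{-1}]/p$, in which $u$ is a unit. So $p,u$ is a regular sequence on $\sB$. Hence $\sB/(p,u)^s$ is flat over $\s/(p,u)^s$ for all $s$, and $\hB$ is complete and flat over the noetherian ring $\s$ \cite[Tag 0912]{Stacks}. The $\delta$-structure extends to the completion by \cite[Lemma 2.17]{BS}.
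\end{proof}

\begin{proposition}\label{Local}
The map $\xi\mapsto\xi_0$ induces an isomorphism $\pr:\hB\to D$ of $\delta$-$\s$-algebras.
\end{proposition}

\begin{proof}
Define $\theta:\sA\to D/E_1=(\Delta/E)^{(1)}$ by $\theta(a)=a_0\bmod E_1$. Since $a_0=F(a_1)$, its image lies in $R^{(1)}$ by (P1). We claim that the image is all of $R^{(1)}$.

Let $t\in R$ have compatible $p^n$-th roots $t_n$. Choose lifts $\tilde t_n\in\Delta$ of their images in $\Delta/E$, and put $[t_n]:=\lim_j\tilde t_{n+j}^{\,p^j}$. This lifts $t_n$, and $[t_{n+1}]^p=[t_n]$. By \cite[Lemma 2.32]{BS} we have $\delta([t_n])=0$, so $\varphi([t_{n+1}])=[t_n]$. The elements $1\otimes[t_n]\in\Delta^{(n+1)}=D^{(n)}$ therefore define an element of $\sA$, whose image under $\theta$ is $1\otimes t$. As $R$ is large, such elements generate $R^{(1)}/p$ as an $\s$-algebra. The claim follows, since $\sA$ and $R^{(1)}$ are derived $p$-complete.

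If $\theta(a)=0$, then $a/E_1\in\sB$ by Lemma \ref{Poles}. We thus obtain a map of $\s$-algebras
\[
\rho:R^{(1)}=\sA/\ker\theta\longrightarrow\hB/E_1,
\]
and $\pr\circ\rho$ is the inclusion $R^{(1)}\subset D/E_1$. By Lemma \ref{Delta}, $(\hB,(E_1))$ is a bounded prism. Regard it as a prism over $(\s,(E))$ through $\varphi$. Then $\rho$ makes it an object of $(R/\s)_\Delta$. By (P1) there is a map of $\delta$-$\s$-algebras
\[
\sigma:D=\Delta^{(1)}\to\hB
\]
whose reduction modulo $E_1$ restricts to $\rho$. The uniqueness in (P1), applied to $(D,(E_1))$, gives $\pr\circ\sigma=\mathrm{id}$.

To compute the other composite, consider
\[
d:\sA\to\hB,\qquad d(a):=\sigma(a_0)-a.
\]
This map is $\s$-linear and commutes with $\varphi$. Both $\sigma(a_0)$ and $a$ reduce to $\rho(\theta(a))$ modulo $E_1$, so $d(\sA)\subset E_1\hB$. By \eqref{perf} it follows that $d(\sA)\subset E_{n+1}\hB$ for every $n\ge0$. Since $\hB$ is flat,
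\[
d(\sA)\subset\bigcap_{m=1}^nE_m\hB=w_n\hB\subset(p,u)^n\hB
\]
for all $n$, and so $d=0$. Thus $\sigma\circ\pr$ is the identity on the image of $\sA$. Each element of $\sB$ is carried into $\sA$ by some element of $\Sigma$, and $\hB$ is torsion-free over $\s$. Hence $\sigma\circ\pr$ is the identity on the image of $\sB$, and then on $\hB$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{ThmA}$]
The isomorphism of Proposition \ref{Local} is functorial in $R$ and commutes with Frobenius. By (P2) it carries $\Fil^j\hB$ onto $D\cap\Fil^jA=N^j$. So by (P3), $\hB$ and $\Fil^j\hB$ are sheaves, and $\RG(\X,\hB)\simeq C^{(1)}$. Finally, $H^i(\X,\Fil^i\hB)\simeq H^i(\X,N^i)\simeq\m^i$ by (P4).
\end{proof}

\section{Further directions}

\subsection{Isomorphism classes}
Proposition \ref{NoGo} rules out a functorial description of $M^i$ inside $\sM$ when $i\ge p-1$. It does not produce two formal schemes with isomorphic filtered $\varphi$-modules $\sM$ and non-isomorphic modules $M^i$. We do not know whether such pairs exist in degree $p-1$ for every $p$.

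\subsection{Semistable reduction}
The definition of $\hB$ has an evident logarithmic analogue, and the lemmas of \S\ref{Rings} involve no geometry. One may therefore expect Theorems \ref{ThmA} and \ref{ThmC} to hold for semistable formal schemes. A proof along our lines would need logarithmic versions of (P1)--(P4), which we have not checked.

\end{document}
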